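# Approximating the smallest three-edge-connected spanning subgraph below the ratio 4/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic polynomial-time $(\frac43-10^{-4})$-approximation algorithm for the smallest 3-edge-connected spanning subgraph problem. The input graph may have parallel edges.

## 1 Introduction

How few links of a network must be kept so that it survives any two link failures? This is the three-edge-connected spanning subgraph problem (3EC). The input is a 3-edge-connected graph $G$, and $\mathrm{OPT}(G)$ denotes the least number of edges in a 3-edge-connected spanning subgraph. Put
$$\alpha:=\tfrac43-10^{-4}.$$
We show how to find such a subgraph with at most $\alpha\,\mathrm{OPT}(G)$ edges in polynomial time. Neither the constant nor the running time has been optimized.

**Previous work.** 3EC has no approximation scheme unless P = NP [7]. Khuller and Vishkin [13] gave a 2-approximation, which also handles edge costs. Cheriyan and Thurimella [1] reached $\frac32$ for simple graphs, and $\frac43$ for the vertex-connectivity version. Gabow [5] obtained $\frac32$ for multigraphs using ear-decompositions. In 2007, Gubbala and Raghavachari [9] gave a $\frac43$-approximation for 3EC.

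For $k$-edge-connectivity in multigraphs, the ratios $1+\frac2k$ [7] and $1+\frac{21}{11k}$ [6] are known, but both exceed $\frac32$ at $k=3$. Planar instances of 3EC admit an approximation scheme [16]. For $k=2$, Garg, Grandoni and Jabal Ameli [8] went below $\frac43$; see [12] for the subsequent progress. To our knowledge, no ratio below $\frac43$ was known for 3EC, even in simple graphs.

**Our approach.** The algorithm has three steps.

1. Remove certain small vertex separators by recursion (Section 3).
2. Compute two edge sets. One is a maximum 2-matching (Section 5). The other is a modified maximum 3-matching whose components are joined by a forest of bounded degree (Section 6).
3. Complete both sets to solutions by a minimum-cost arborescence computation (Section 2), and return the smaller solution.

The first solution suffices unless the optimum is almost cubic. In that case the second solution has noticeably fewer than two edges per vertex. We prove both bounds from the dual of the arborescence problem, and compare them with one lower bound (Section 4).

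Several ingredients come from earlier work. Starting from a matching is the idea of [1], and our first solution is a counterpart of their vertex-connectivity algorithm. Using arborescences in the bidirected graph is due to [13]. Reductions along small separators and short circuits, and an induction with an additive reserve, are familiar from work on 2-edge-connectivity [8, 10, 11].

## 2 Completing an edge set

Graphs have no loops but may have parallel edges. Throughout, $G=(V,E)$ is 3-edge-connected and $n=|V|\ge2$. For $F\subseteq E$ and $X\subseteq V$, let $d_F(X)$ and $e_F(X)$ count the edges of $F$ with exactly one end and with both ends in $X$, respectively. An edge set is *simple* if no two of its edges are parallel. A *solution* is a set $H\subseteq E$ with $d_H(X)\ge3$ for all $\emptyset\ne X\subsetneq V$. Counting degrees gives $\mathrm{OPT}(G)\ge\frac32n$.

**Proposition 1.** *Let $D$ be a digraph on $V$ with a root $r$, in which every nonempty $X\subseteq V\setminus\{r\}$ is entered by at least three arcs.*

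(a) (Edmonds [3]) *$D$ contains three arc-disjoint spanning arborescences rooted at $r$.*

(b) (Frank [4]; see [14, Chapter 53]) *The system*
$$0\le x\le1,\qquad x(\delta^-(X))\ge3\quad(\emptyset\ne X\subseteq V\setminus\{r\})$$
*is totally dual integral. An integral solution of minimum cost can be computed in polynomial time.*

Let $\mathcal L$ be a laminar family of nonempty subsets of $V\setminus\{r\}$. The *own part* $O_S$ of $S\in\mathcal L$ consists of the vertices of $S$ that lie in no smaller member. We call $S$ a *leaf* if $O_S=S$. Given $B\subseteq E$, define

- $o(S)$ as the number of edges of $B$ between $O_S$ and $V\setminus S$;
- $p(S)$ as the number of edges of $G$ between $S\setminus O_S$ and $V\setminus S$.

**Lemma 2.** *Given $B\subseteq E$ and $r\in V$, one can compute in polynomial time a solution $H$ with the following property. There is a laminar family $\mathcal L$ as above such that $o(S)+p(S)\le2$ for all $S\in\mathcal L$, and*
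$$|H|\le|B|+\sum_{S\in\mathcal L}\bigl(3-o(S)-p(S)\bigr).$$

*Proof.* Replace each edge by two opposite arcs. Let an arc $a$ have cost $c_a=0$ if its edge is in $B$, and $c_a=1$ otherwise. Compute a cheapest arc set as in Proposition 1(b), of cost $\nu$ say, and let $H$ be the set of underlying edges. Arcs entering the same set come from distinct edges, so $H$ is a solution. Moreover $|H|\le|B|+\nu$.

By total dual integrality, $\nu$ is the maximum of
$$3|\mathcal L|-\sum_a z_a,\qquad z_a:=\max\{0,\ell_a-c_a\},$$
over all families $\mathcal L$ of nonempty subsets of $V\setminus\{r\}$, with repetitions allowed. Here $\ell_a$ is the number of members entered by $a$.

Choose an optimal family with the fewest members, and subject to this maximize $\sum_S|S|^2$. Replacing two intersecting members by their intersection and union increases no $\ell_a$. Hence $\mathcal L$ is laminar.

Removing a member $S$ loses 3, and gains 1 for every arc $a$ entering $S$ with $z_a>0$. By minimality there are at most two such arcs. As at least three arcs enter $S$, no member is repeated. Every edge counted by $o(S)$ or $p(S)$ gives such an arc, so $o(S)+p(S)\le2$.

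Finally, the members entered by an arc $a$ form a chain. The head of $a$ lies in the own part of the smallest of them and of no other. Thus $a$ contributes exactly $z_a$ to $\sum_S(o(S)+p(S))$. ∎

We call $H$ the *completion* of $B$. Every $S\in\mathcal L$ satisfies $d_B(S)\le o(S)+p(S)\le2$. Also $O_S\neq\emptyset$, since otherwise $p(S)\ge3$.

## 3 Irreducible graphs

**Definition 3.** A *separation* is a partition $(I,T,W)$ of $V$ with $1\le|I|\le|W|$ and no edge between $I$ and $W$. We call $G$ *irreducible* if $n>n_0:=2\cdot10^6$ and every separation has these properties:

- **(R1)** $|T|\ge2$.
- **(R2)** If $|T|=2$, then $|I|=1$ and the two vertices of $T$ are not adjacent.
- **(R3)** If $3\le|T|\le8$ and $G[T]$ has a Hamiltonian circuit, then $|I|\le29$.

A solution is *good* if it has at most $\max\{\mathrm{OPT}(G),\ \alpha\,\mathrm{OPT}(G)-15\}$ edges.

**Lemma 4.** *If good solutions can be computed in polynomial time for irreducible graphs, then they can be computed in polynomial time for all 3-edge-connected graphs.*

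*Proof.* We proceed recursively, keeping at most three edges between any two vertices. If $n\le n_0$, we find an optimum solution by enumeration. If $G$ is irreducible, we use the assumed algorithm.

Otherwise we find a separation violating (R1), or, if there is none, one violating (R2) or (R3). To do so, try all sets $T$ of size at most 8 and distribute the components of $G-T$ by dynamic programming.

The graphs $G_W$ and $G'$ below have at least $(n-8)/2$ vertices. For graphs this large, the maximum in the definition of a good solution is attained by its second term.

Let $G_I$ arise from $G-W$, and $G_W$ from $G-I$, by contracting $T$. Both are contractions of $G$, so they are 3-edge-connected. Their edge sets are disjoint, and hence
$$\mathrm{OPT}(G_I)+\mathrm{OPT}(G_W)\le\mathrm{OPT}(G).$$
To *split* means to compute good solutions $H_I$ and $H_W$ of these graphs and take their union. In the union, only cuts that separate two vertices of $T$ can have fewer than three edges.

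Suppose that $j$ further edges repair these cuts, where
$$j\le15\quad\text{and}\quad j\le(\alpha-1)\,\mathrm{OPT}(G_I).\tag{1}$$
Then $|H_I|+j\le\alpha\,\mathrm{OPT}(G_I)$ and $|H_W|\le\alpha\,\mathrm{OPT}(G_W)-15$. So the result is good.

**Case 1:** $|T|=1$. Split, with $j=0$.

**Case 2:** (R3) is violated. Split, and let $H:=H_I\cup H_W$. Every component of $(V,H)$ meets $T$, so there are at most $|T|$ components. Let $Z$ be the edge set of a Hamiltonian circuit of $G[T]$.

A cut with fewer than three edges in $H\cup Z$ contains two edges of $Z$ and no edge of $H$. While such a cut exists, add a third edge of this cut to $H$. Each addition merges two components of $(V,H)$. Counting $Z$ as well, we have $j\le2|T|-1\le15$. Since $|I|\ge30$ gives $\mathrm{OPT}(G_I)\ge46$, condition (1) holds.

**Case 3:** (R2) is violated, with $T=\{u,v\}$. Let $E_I$ be the set of edges with both ends in $I\cup T$, and let $E_W:=E\setminus E_I$. Call $F\subseteq E_I$ *safe* if $d_F(X)\ge3$ for all nonempty $X\subseteq I$. Define safe subsets of $E_W$ in the same way, using $W$. Let $\lambda(F)$ be the least number of edges of $F$ in a cut separating $u$ from $v$.

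For $F_I\subseteq E_I$ and $F_W\subseteq E_W$, consider separately the cuts that do and do not separate $u$ from $v$. This shows:

> **(A)** $F_I\cup F_W$ is a solution if and only if both sets are safe and $\lambda(F_I)+\lambda(F_W)\ge3$.

In particular $\lambda(E_I)+\lambda(E_W)\ge3$. Both terms are positive, because $G$ has no cut vertex. We also have the following, and its analogue for $E_W$:

> **(B)** If $F\subseteq E_I$ is safe and $\lambda(F)<\min\{2,\lambda(E_I)\}$, then adding a suitable edge of $E_I$ increases $\lambda(F)$.

Indeed, suppose two different sets $X,X'\subseteq I\cup\{u\}$ contain $u$ and satisfy $d_F(X),d_F(X')\le1$. Then $d_F(X\triangle X')\le2$, contradicting safety. So exactly one such set attains $\lambda(F)$, and we add an edge leaving it.

**Case 3.1:** $|I|\ge6$. Split. By (B), at most three further edges raise $\lambda$ to at least 2 on one side and at least 1 on the other. Since $\mathrm{OPT}(G_I)\ge11$, condition (1) holds.

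In the remaining cases $|I|\le5$. For $i=0,\dots,3$, compute by enumeration the least size $c_i$ of a safe set $F\subseteq E_I$ with $\lambda(F)\ge i$. Put $c_i=\infty$ if there is none. We have $c_0=\mathrm{OPT}(G_I)$, which is at least 5 if $|I|\ge2$.

**Case 3.2:** $2\le|I|\le5$, and $c_2=c_0$ or $c_3\le c_0+1$. Compute a good solution of $G_W$. If $c_3\le c_0+1$, add a set attaining $c_3$. Otherwise add a set attaining $c_2$ and, by (B), at most one edge of $E_W$. This gives a solution using at most $c_0+1\le\alpha c_0$ additional edges, so it is good.

**Case 3.3:** $2\le|I|\le5$, and Case 3.2 does not apply. Then $c_i\ge c_0+i-1$ for all $i$. Form $G'$ by deleting $I$ and $E_I$ and inserting $\min\{2,\lambda(E_I)\}$ new edges between $u$ and $v$. By (A), which also holds with $I=\emptyset$, the graph $G'$ is 3-edge-connected.

Take an optimum solution $F_I\cup F_W$ of $G$, and put $i:=\min\{3,\lambda(F_I)\}$. If $i\le2$, replace $F_I$ by $i$ new edges. If $i=3$, replace it by two new edges and at most one edge of $E_W$. This shows
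$$\mathrm{OPT}(G')\le\mathrm{OPT}(G)-c_0+1.$$

Now compute a good solution of $G'$. If it uses $i$ new edges, replace them by a set attaining $c_i$. By (B), $c_i\le c_0+i$. The resulting solution of $G$ has size at most
$$\alpha\bigl(\mathrm{OPT}(G)-c_0+1\bigr)-15+c_0\le\alpha\,\mathrm{OPT}(G)-15,$$
because $c_0\ge5$ and $\alpha\ge\frac54$.

**Case 3.4:** $I=\{w\}$, and $u,v$ are adjacent. Here $c_0=c_1=3$, $c_2=4$ and $c_3\ge5$. Form $G'$ by replacing $E_I$ with two edges $uw$ and two edges $wv$. The corresponding four numbers for $G'$ are $3,3,4,\infty$.

By (A), $G'$ is 3-edge-connected, and every solution of $G'$ converts into a solution of $G$ of the same size. Also $\mathrm{OPT}(G')\le\mathrm{OPT}(G)$. For this, a set $F_I$ with $\lambda(F_I)\ge3$ is replaced by the four new edges and at most one edge of $E_W$; the other values of $\lambda(F_I)$ are immediate. So a good solution of $G'$ yields one of $G$.

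It remains to bound the running time. Each recursive call has fewer vertices, or the same vertices and fewer adjacent pairs. Two calls occur only when we split, and then $(|V(G_I)|-1)+(|V(G_W)|-1)\le n-1$. So the recursion tree has fewer than $n$ leaves and polynomial depth. ∎

From now on $G$ is irreducible. By (R1) and (R2), some vertex has at least three distinct neighbours. We fix such a vertex as the root $r$.

**Lemma 5.** *Let $\mathcal L$ be as in Lemma 2, and let $S\in\mathcal L$ be a non-leaf with $|O_S|+p(S)\le2$. Then $S\setminus O_S$ is a single vertex, and no edge joins two vertices of $O_S$.*

*Proof.* Put $I:=S\setminus O_S$. Suppose first that $p(S)=0$. Then $O_S$ separates $I$ from $V\setminus S$. By (R1) and (R2), it consists of two nonadjacent vertices, and one of the two sides is a single vertex. That vertex has only two neighbours, so it is not $r$. Hence $|I|=1$.

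Otherwise $O_S=\{u\}$, and there is exactly one edge $xy$ with $x\in I$ and $y\notin S$. Suppose $|I|\ge2$. If $V\setminus S=\{y\}$, then $r=y$ has only the neighbours $u$ and $x$, which is impossible.

So $\{u,y\}$ separates $I$ from the nonempty set $V\setminus(S\cup\{y\})$. By (R2), this set is a single vertex $z$, and $u,y$ are not adjacent. Then $y$ and $z$ each have at most two neighbours. But one of them is $r$, a contradiction. ∎

## 4 A lower bound

**Lemma 6.** *There is a simple set $M^*\subseteq E$ of maximum degree at most 3 such that*
$$e_{M^*}(X)\le\tfrac32(|X|-1)\qquad\text{for all nonempty }X\subseteq V,\tag{2}$$
*and, with $s:=3n-2|M^*|\ge0$,*
$$\mathrm{OPT}(G)\ge\tfrac32n+\tfrac12s-3.\tag{3}$$

*Proof.* Replace each edge of an optimum solution by two opposite arcs, and take three arborescences as in Proposition 1(a). Let $M^*$ consist of the edges both of whose arcs are used.

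At most three used arcs enter any vertex, which gives the degree bound. At most $3(|X|-1)$ used arcs lie inside $X$, which gives (2). Taking $|X|=2$ in (2) shows that $M^*$ is simple. The $3(n-1)$ used arcs occupy $3(n-1)-|M^*|$ edges, and (3) follows. ∎

The algorithm does not know $M^*$ or $s$, but it can compute three substitutes. We use the following two results.

**Proposition 7** (Edmonds [2]; see [14, Chapter 30]). *The convex hull of the edge sets of maximum degree at most 2 in a graph is described by $0\le x\le1$, by $x(\delta(v))\le2$ for all vertices $v$, and by*
$$x(E[X])+x(J)\le|X|+\tfrac12(|J|-1)$$
*for all vertex sets $X$ and all $J\subseteq\delta(X)$ of odd size.*

**Proposition 8** (Singh and Lau [15]). *Let a graph with edge costs be given, with integer bounds $b_v$ on some vertices. Suppose some point $x$ of its spanning tree polytope satisfies $x(\delta(v))\le b_v$ for these vertices. Then one can compute in polynomial time a spanning tree that has degree at most $b_v+1$ at these vertices and costs no more than any such $x$.*

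**Lemma 9.** *In polynomial time one can compute*

(a) *a simple set $C\subseteq E$ of maximum degree at most 2 with $|C|\ge n-\frac s3$;*

(b) *a simple set $M\subseteq E$ of maximum degree at most 3 with $3n-2|M|\le s$;*

(c) *a spanning forest $F$ of maximum degree at most 3 with at most $\frac s3$ components.*

*Proof.* Let $C$ and $M$ be largest simple edge sets with the respective degree bounds. They can be found by matching algorithms. Part (b) follows from $|M|\ge|M^*|$.

For (a), apply Proposition 7 to the graph $(V,M^*)$ and the vector $x\equiv\frac23$. The degree constraints hold. If $|J|\ge3$, then $2e_{M^*}(X)+|J|\le3|X|$ gives
$$x(E[X])+x(J)\le|X|+\tfrac13|J|\le|X|+\tfrac12(|J|-1).$$
If $|J|=1$, the left side is at most $|X|-1+\frac23$ by (2). Hence $|C|\ge\frac23|M^*|=n-\frac s3$.

For (c), add a new vertex $z$ joined to all of $V$ by edges of cost 1. The edges of $G$ have cost 0. Put $b_v:=2$ for $v\in V$. Define $x$ to be $\frac23$ on $M^*$, zero on $E\setminus M^*$, and $1-\frac13d_{M^*}(v)$ on the edge $zv$.

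The total value of $x$ is $n$. Its value inside a nonempty set $X\subseteq V$ is at most $|X|-1$ by (2). Its value inside $X\cup\{z\}$ is $|X|-\frac13d_{M^*}(X)\le|X|$. So $x$ lies in the spanning tree polytope.

Its degree at $v\in V$ is $1+\frac13d_{M^*}(v)\le2$, and its cost is $\frac s3$. Apply Proposition 8 and delete $z$. ∎

## 5 The first solution

**Lemma 10.** *The completion $H_1$ of $C$ satisfies $|H_1|\le2n+\frac s3$.*

*Proof.* Let $\mathcal L$ be given by Lemma 2 for $B=C$. Fix $S\in\mathcal L$. For $v\in O_S$, let $i(v)$ count the edges of $C$ from $v$ to $S$. We claim that
$$p(S)+\sum_{v\in O_S}\bigl(3-i(v)\bigr)\ge3.\tag{4}$$
Every term of the sum is at least 1, so we may assume $|O_S|+p(S)\le2$.

Either $S$ is a leaf with at most two vertices, or Lemma 5 applies. In both cases $i(v)\le1$ for all $v\in O_S$, because $C$ is simple. This proves (4) unless $|O_S|=1$ and $p(S)=0$. In that case (R1) forces $S=O_S$, and the single term equals 3.

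Since $o(S)=\sum_{v\in O_S}(d_C(v)-i(v))$, inequality (4) says that
$$3-o(S)-p(S)\le\sum_{v\in O_S}\bigl(3-d_C(v)\bigr).$$
The own parts are disjoint. Hence $|H_1|\le|C|+(3n-2|C|)\le2n+\frac s3$. ∎

## 6 The second solution

By a *component* in this section we mean a component of $(V,M)$. We call it a *clique component* if it is a $K_4$. We construct an edge set $B$ in three steps.

**Step 1.** Choose a maximal set $Y_0\subseteq F$ that forms a forest when the components are contracted. Extend it by edges $Y_1\subseteq E$ to a spanning tree $Y=Y_0\cup Y_1$ of the contracted graph. By Lemma 9(c), $|Y_1|\le\frac s3$.

**Step 2.** For each clique component $Q$, choose a vertex $a_Q\in Q$ incident to $Y$. If another vertex of $Q$ is incident to $Y$, let $b_Q$ be such a vertex.

Otherwise, choose an edge leaving $Q$ at some vertex $b_Q\ne a_Q$. It exists by (R1), and we call it the *bar* of $Q$. If two bars would be parallel, use the same edge for both.

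Let $M'$ arise from $M$ by deleting $a_Qb_Q$ for every clique component $Q$. Let $B_0$ consist of $M'$, $Y$ and the bars.

**Step 3.** Obtain $B$ from $B_0$ by adding edges at vertices of degree less than 3, until there are no such vertices.

The set $B_0$ is simple, and $M'\cup Y$ is connected and spanning. Every vertex has at least the same degree in $B_0$ as in $M$. Lemma 9(b) therefore gives
$$|B|\le|B_0|+s.\tag{5}$$

We next show that $B_0$ is sparse. For $O\subseteq V$, put
$$\rho(O):=2|O|-e_{B_0}(O).$$

**Lemma 11.** *Let $O\subseteq V$ be nonempty.*

(a) *$\rho(O)\ge1+\frac14|O|$.*

(b) *If $|O|\ge2$, then $\rho(O)\ge3$.*

(c) *If $|O|\ge3$ and $\rho(O)=3$, then $|O|\le8$ and $G[O]$ has a Hamiltonian circuit.*

*Proof.* As $B_0$ is simple, the claims hold for $|O|\le2$. So let $|O|\ge3$.

A *trace* is a nonempty intersection of $O$ with a component. It is *lone* if it equals $\{b_Q\}$ for a clique component $Q$ that has a bar. No edge of $Y$ meets a lone trace.

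If all traces are lone, then all edges of $B_0$ inside $O$ are bars, and there are at most $|O|$ of them. So $\rho(O)\ge|O|$, and $\rho(O)=3$ only for a triangle. All claims follow.

Now suppose that $t\ge1$ traces are not lone. Then $e_Y(O)\le t-1$. For a trace $X=O\cap Q$, let $\beta(X)=1$ if $Q$ has a bar with both ends in $O$, and $\beta(X)=0$ otherwise. Let $\tau(X)=0$ if $X$ is lone, and $\tau(X)=1$ otherwise. With
$$h(X):=2|X|-e_{M'}(X)-\beta(X)-\tau(X),$$
we obtain
$$\rho(O)\ge1+\sum_X h(X).\tag{6}$$

Each trace spans in $M'$ a simple graph of maximum degree at most 3 other than $K_4$. Hence
$$e_{M'}(X)\le2|X|-3\qquad\text{if }|X|\ge2.\tag{7}$$
For $|X|=2,3,4,5$ the bounds are $1,3,5,7$. For $|X|\ge6$ use $e_{M'}(X)\le\frac32|X|$.

If $|X|=1$, then $\beta(X)+\tau(X)\le1$, so $h(X)\ge1$. If $|X|\ge2$ and $Q$ is a clique component, then (7) gives $h(X)\ge1$, and $|X|\le4$. If $|X|\ge2$ and $Q$ is any other component, then $\beta(X)=0$, so $h(X)\ge\max\{2,\frac12|X|-1\}$. In every case
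$$h(X)\ge\max\{1,\tfrac14|X|\}.$$

Together with (6), this proves (a). It also proves (b) if there are at least two traces. If there is only one, all edges of $B_0$ inside $O$ belong to $M'$, and (b) follows from (7).

For (c), let $\rho(O)=3$. By (6) there are at most two traces.

**Case 1:** There is one trace. Then $2|O|-3=e_{M'}(O)\le\frac32|O|$, so $|O|\le6$. The graph spanned by $O$ in $M'$ is a triangle, $K_4$ minus an edge, $K_4$ with one edge subdivided, $K_{3,3}$, or the triangular prism. Each of these is Hamiltonian.

**Case 2:** There are two traces. Both have $h(X)=1$, so each is a single vertex or lies in a clique component. Thus $O$ is the union of two disjoint cliques of $G$, each with at most four vertices.

Moreover, $B_0$ spans a 2-connected graph on $O$. Otherwise we could write $O=O_1\cup O_2$ with $|O_1\cap O_2|=1$ and $|O_1|,|O_2|\ge2$, such that each edge of $B_0$ inside $O$ lies inside $O_1$ or $O_2$. Then (b) would give $\rho(O)=\rho(O_1)+\rho(O_2)-2\ge4$.

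So either the two cliques are joined by two disjoint edges, or one is a single vertex with two neighbours in the other. In both cases $G[O]$ is Hamiltonian. ∎

**Lemma 12.** *The completion $H_2$ of $B$ satisfies*
$$|H_2|\le\Bigl(2-\frac1{2676}\Bigr)n+1.005\,s+20.$$

*Proof.* Let $\mathcal L$ be given by Lemma 2. Since $B$ has minimum degree at least 3, every member of $\mathcal L$ has at least two vertices. So $|S\setminus O_S|\ge2$ for every non-leaf $S$, and Lemma 5 yields
$$3-p(S)\le|O_S|\qquad\text{for every non-leaf }S.\tag{8}$$

Let $R$ be the set of vertices in no member of $\mathcal L$; it contains $r$. The own parts and $R$ partition $V$, and we call them the *parts*. Define their *gains* by
$$\gamma(O_S):=\rho(O_S)-\bigl(3-p(S)\bigr),\qquad\gamma(R):=\rho(R).$$
Let $\Gamma$ be the sum of all gains.

Call a member of $\mathcal L$ *small* if it has at most 37 vertices, and *large* otherwise. Let $S_1,\dots,S_m$ be the maximal small members; they are disjoint. Let $\chi$ be the number of edges of $B_0$ that join two different sets $S_i$.

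**The size of $H_2$.** Consider an edge of $B_0$ between two different parts. It is counted at least once in $\sum_S o(S)$. This is clear if one of the parts is $R$. If the parts are $O_S$ and $O_{S'}$, we may assume $S'\not\subseteq S$. Then $O_{S'}$ is disjoint from $S$, so the edge is counted in $o(S)$.

An edge joining two different sets $S_i$ is counted at both of its ends. Lemma 2 and (5) now give
$$|H_2|\le s+\sum_{O\text{ a part}}e_{B_0}(O)+\sum_{S\in\mathcal L}\bigl(3-p(S)\bigr)-\chi=2n+s-\Gamma-\chi.\tag{9}$$
It remains to bound $\Gamma+\chi$ from below.

**Parts without gain.** We have $\gamma(R)\ge1$. If $S$ is a non-leaf with $|O_S|\le2$, then $\rho(O_S)\ge|O_S|+1$, so $\gamma(O_S)\ge1$ by (8). All other own parts have at least two vertices, so their gain is nonnegative by Lemma 11(b). Thus no gain is negative.

Suppose $\gamma(O_S)=0$. Then $\rho(O_S)=3$ and $p(S)=0$, and Lemma 11(c) gives $|O_S|\le8$.

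If in addition $S$ is large, then it is a non-leaf, so $|O_S|\ge3$ and $G[O_S]$ is Hamiltonian. The set $O_S$ separates $S\setminus O_S$, which has at least 30 vertices, from $V\setminus S$. By (R3), $|V\setminus S|\le29$.

Any two such members intersect, so they form a chain, of length at most 29. Their own parts contain at most $29\cdot8=232$ vertices in total.

**Counting vertices.** If a part $O$ has $\gamma(O)\ge1$, then Lemma 11(a) gives
$$|O|\le4(\rho(O)-1)\le4(\gamma(O)+2)\le12\,\gamma(O).$$
The set $U:=V\setminus(S_1\cup\dots\cup S_m)$ is the union of $R$ and the own parts of the large members. Hence
$$|U|\le12\,\Gamma+232.$$

For each $i$, choose an edge of the connected graph $(V,M'\cup Y)$ that leaves $S_i$. An edge with an end in $U$ is chosen at most once. There are at most $6|U|+\frac s3$ such edges, because $M'\cup Y_0$ has maximum degree at most 6 and $|Y_1|\le\frac s3$.

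Every other chosen edge is counted by $\chi$ and is chosen at most twice. So $m\le6|U|+\frac s3+2\chi$, and
$$n\le|U|+37m\le223|U|+13s+74\chi\le2676\,(\Gamma+\chi)+13s+51736.$$
Therefore $\Gamma+\chi\ge\frac n{2676}-0.005\,s-20$. Substituting into (9) completes the proof. ∎

## 7 The approximation ratio

**Theorem 13.** *Given a 3-edge-connected graph $G$, possibly with parallel edges, one can compute in deterministic polynomial time a 3-edge-connected spanning subgraph with at most $(\frac43-10^{-4})\,\mathrm{OPT}(G)$ edges.*

*Proof.* A good solution has at most $\alpha\,\mathrm{OPT}(G)$ edges. By Lemma 4, it suffices to find one when $G$ is irreducible.

Compute $H_1$ and $H_2$ and return the smaller one, $H$. Lemmas 10 and 12 give
$$|H|\le\tfrac59|H_1|+\tfrac49|H_2|\le\Bigl(2-\frac1{6021}\Bigr)n+0.64\,s+9.$$
On the other hand, (3) gives
$$\alpha\,\mathrm{OPT}(G)-15\ge\bigl(2-1.5\cdot10^{-4}\bigr)n+0.66\,s-19.$$
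Since $s\ge0$ and $n>2\cdot10^6$, the second right-hand side exceeds the first by at least
$$\Bigl(\frac1{6021}-1.5\cdot10^{-4}\Bigr)n-28\ \ge\ 1.6\cdot10^{-5}\,n-28\ >\ 0.$$
Hence $H$ is good. ∎
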